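\documentclass[aps,pre,onecolumn,amsmath,amssymb,amsfonts]{revtex4}

\newcommand{\K}{{\cal K}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\be}{{\bf e}}
\newcommand{\mb}{{\sf b}}
\newcommand{\mc}{{\sf c}}

\begin{document}

\title{Generalized Lyapunov exponents from one unstable periodic orbit in the FPU-$\beta$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The geometric estimate of the largest Lyapunov exponent of the Fermi-Pasta-Ulam-$\beta$ model is the growth rate of a second moment of an effective stochastic equation. It does not depend on the number $N$ of particles, whether the curvature is averaged over the energy surface or along unstable periodic orbits. We determine the growth of the moments of the true tangent dynamics, rigorously and up to explicit constant factors. For every order $\gamma>1$, the generalized Lyapunov exponent at energy density $\epsilon$ is of order $(\beta N\epsilon)^{1/4}$ for large $N$, so it has no thermodynamic limit. At every positive temperature, the moments of the response to a local kick grow as $\exp({\rm const}\;t^{4/3})$, uniformly in $N$. Both lower bounds come from a single periodic orbit, the site-centred breather, which is shown to have exactly one unstable direction at large amplitude.
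\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of low-dimensional chaos consists in recovering phase space averages from unstable periodic orbits (UPOs) \cite{Cv}. With many degrees of freedom only a few UPOs are accessible, and one has to ask which averages a single orbit can control. We study this question for the Fermi-Pasta-Ulam-$\beta$ (FPU-$\beta$) ring
\begin{equation}
H=\sum_{n\in\mathbb Z_N}h_n,\qquad h_n=\frac{p_n^2}{2}+V(r_n),\qquad V(r)=\frac{r^2}{2}+\frac{\beta r^4}{4},
\end{equation}
where $\beta>0$, $r_n=(Dq)_n=q_{n+1}-q_n$ and $\sum q_n=\sum p_n=0$.

The instability of a trajectory is described by the tangent dynamics
\begin{equation}
\ddot\xi+\K(t)\xi=0,\qquad \K=D^T{\rm diag}\,(k_n)\,D,\qquad k_n=V''(r_n(t)).
\label{tg}
\end{equation}
Let $J_t$ be its propagator on the vectors $(\xi,\dot\xi)$, with the Euclidean norm. The largest Lyapunov exponent $\lambda_1$ is the growth rate of $\|J_t\|$ on one trajectory. Averaging before taking the logarithm gives the generalized Lyapunov exponents \cite{BPPV},
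\begin{equation}
L^-(\gamma)=\liminf_{t\to\infty}\frac1t\log\langle\|J_t\|^\gamma\rangle_E,\qquad
L^+(\gamma)=\limsup_{t\to\infty}\frac1t\log\langle\|J_t\|^\gamma\rangle_E .
\end{equation}
Here $\langle\cdot\rangle_E$ is the microcanonical average at energy $E=N\epsilon$.

The Riemannian theory of Hamiltonian chaos \cite{Pet,CCP} estimates $\lambda_1$ from the mean and the variance of the Ricci curvature. Franzosi, Poggi and Cerruti-Sola \cite{FPC} found that these two numbers can be computed along the one-mode UPOs, with results close to the numerical values of $\lambda_1$. Another estimate based on such orbits is given in Ref.~\cite{DRT}. These derivations are heuristic. Moreover, the geometric formula evaluates a second moment, that is, an analogue of $L^\pm(2)/2$, and is identified with $\lambda_1$ by neglecting intermittency \cite{AV}.

Later work has been mostly numerical. Simulations confirm the predicted law $\lambda_1\propto\epsilon^2$ at low energy, with an apparently logarithmic residual dependence on $N$ \cite{BPP}. The fluctuations of the finite-time exponent grow with $N$ \cite{PLP}, and a sampling biased towards large exponents selects chaotic breathers \cite{TK,LLKT}. We know of no earlier proof of the size of $L^\pm(\gamma)$ for this chain.

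Here we obtain it from a UPO, with no effective equation and no ergodic hypothesis. Let $\langle\cdot\rangle_\theta$ be the canonical average at temperature $\theta$. Let $\be$ be the kick $\delta p_1=-\delta p_0=1$, all other components being zero. We prove that there are absolute constants $N_0$ and $E_0$ for which the following two statements hold.

{\bf (I)} {\it If $\gamma>1$, $N\ge N_0$ and $\beta E\ge E_0$, then}
\begin{equation}
\frac{\gamma-1}{5}\,(\beta E)^{1/4}\le L^-(\gamma)\le L^+(\gamma)\le 2\gamma\,(\beta E)^{1/4}.
\label{I}
\end{equation}

{\bf (II)} {\it If $\gamma>1$ and $\theta>0$, there is $t_0=t_0(\gamma,\beta\theta)$ such that, for all $t\ge t_0$ and all $N\ge N_0$,}
\begin{equation}
\frac1{20}(\beta\theta)^{1/3}\big[(\gamma-1)t\big]^{4/3}\le\log\langle\|J_t\be\|^\gamma\rangle_\theta\le5\,(\beta\theta)^{1/3}(\gamma t)^{4/3}.
\label{II}
\end{equation}

Statement (I) concerns the total energy, so it applies at any $\epsilon>0$ once $N$ is large. Statement (II) survives the limit $N\to\infty$ at fixed $t$. For $\gamma=2$ it describes a classical out-of-time-order correlator. Thus the second-moment exponent is infinite in the thermodynamic limit, in whichever order the limits are taken.

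The guiding idea is known: a saddle contributes to a moment through its expansion rate minus its escape rate, and for one unstable direction the two balance at $\gamma=1$ \cite{LLKT,XSC}. The orbit we use is also known. It is the Sievers-Takeno breather \cite{ST}, whose instability was found in Ref.~\cite{SPS}. Breathers of this kind have been constructed in the homogeneous chain \cite{Fl} and by continuation from it \cite{YD}. What is new is the control of all the other directions uniformly in $N$, and the proof that the orbit can be followed inside a thermal chain at a probability cost smaller than the gain.

\section{Geometry and dynamics}

For the Eisenhart metric, Eq.~(\ref{tg}) is the equation of geodesic spread, $\K$ is the curvature operator and ${\rm tr}\,\K=2\sum k_n$ is the Ricci curvature \cite{Pet}. In Ref.~\cite{CCP}, $\K(t)$ is replaced by a scalar noise with mean $\Omega_0$, variance $\sigma_\Omega^2$ and correlation time $\tau_c$. The second moments of the resulting oscillator grow at the rate given by the real root $x$ of
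\begin{equation}
x^3+4\Omega_0x=4\sigma_\Omega^2\tau_c ,
\label{ccp}
\end{equation}
and $x/2$ is the estimate of $\lambda_1$ used in Refs.~\cite{CCP,FPC}. We keep instead the operator $\K$. In this section we derive from it the upper bounds and a bound on propagation.

Rescaling $q$ and $p$ by $\sqrt\beta$ does not change $J_t$, so we set $\beta=1$. On the ring, $|n|$ is the distance from site $0$. Positive constants $C,c$ do not depend on $N$ or on time; in canonical estimates they may depend on $\theta$ and $\gamma$.

\medskip
{\it Upper bound in} (I). Since $r_n^4\le4E$, we have $0\le\K\le2\omega^2$ with $\omega^2=2+12\sqrt E$. The form $Q=\|\dot\xi\|^2+\omega^2\|\xi\|^2$ obeys
\[
\dot Q=2\dot\xi\cdot(\omega^2-\K)\xi\le\omega Q .
\]
Hence $L^+(\gamma)\le\gamma\omega/2\le2\gamma E^{1/4}$ for $E\ge1$.

\medskip
{\it Removing the constraints.} Let $\nu_0\propto\exp(-\sum w_nh_n)$, with $w_n\ge1/\theta$, be a product measure in the variables $(r_n,p_n)$. Let $\nu$ be $\nu_0$ conditioned on $\sum r_n=\sum p_n=0$. The canonical measure $\mu$ is the case $w_n\equiv1/\theta$. Call a site thermal if $w_n=1/\theta$.

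Under $\nu_0$, the sums of $r_n$ and of $p_n$ over any set of sites are independent and have even log-concave densities. Such a density is largest at $0$, where it is comparable to the inverse standard deviation \cite{LV}. So if the set contains at least $N/2$ thermal sites, the joint density of the two sums is at most $C/N$ everywhere and at least $c/N$ at the origin. It follows that
\begin{equation}
\nu(F)\le C\,\nu_0(F)
\label{ens}
\end{equation}
for every $F\ge0$ that does not depend on some set of at least $N/2$ thermal sites.

\medskip
{\it Upper bound in} (II). We use the usual iteration for anharmonic lattices \cite{LLL,BCDM}. Integrate Eq.~(\ref{tg}) twice from the initial vector $\be$ and iterate. The $j$th term contains $\K(s_1)\cdots\K(s_j)$, in which only the bonds $|n|\le j$ act. Its time weight has integral $t^{2j+1}/(2j+1)!$ for $\xi$ and $t^{2j}/(2j)!$ for $\dot\xi$. By H\"older's inequality and the invariance of $\mu$ under the flow and under translations,
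\[
\langle\|J_t\be\|^\gamma\rangle_\theta^{1/\gamma}\le C(1+t)\sum_{j\ge0}(2j+1)\Big\langle\Big[\frac{(4k_0t^2)^j}{(2j)!}\Big]^\gamma\Big\rangle_\theta^{1/\gamma}.
\]
The quantity in square brackets is at most $(3/4)^j\exp(4t\sqrt{k_0/3})\le(3/4)^j\exp(3t+4t|r_0|)$. By Eq.~(\ref{ens}),
\[
\langle e^{4\gamma t|r_0|}\rangle_\theta\le C\exp\max_r\Big(4\gamma tr-\frac{r^4}{4\theta}\Big)=C\exp\Big[\frac34\theta^{1/3}(4\gamma t)^{4/3}\Big].
\]
As $\frac34\,4^{4/3}<5$, the upper bound follows for large $t$.

\medskip
{\it Propagation.} The following estimate will be used twice. Suppose that on $[0,T]$
\begin{equation}
\ddot\zeta=-DD^T(k\zeta+g),
\label{prop}
\end{equation}
where products are taken site by site. Let $l\ge1$ and $v_n=v(1+|n|/l)$. Assume that for $|n|\ge n_0$
\[
|k_n|\le v_n^2,\qquad |\zeta_n(0)|+T|\dot\zeta_n(0)|+T^2|g_n|\le Be^{-|n|}.
\]
If $n_0>0$, assume also that $|\zeta_n|\le Be^{-|n|}$ at $|n|=n_0$. Then there is an absolute constant $\Gamma$ such that, whenever $l\ge4\Gamma vT$,
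\begin{equation}
|\zeta_n(s)|\le CBe^{-|n|/2}\qquad\mbox{for }|n|\ge\max(l,n_0),\quad 0\le s\le T.
\label{tail}
\end{equation}
To see this, put $\Theta_n(s)=\exp(\Gamma v_ns-|n|)$, and let $X$ be the maximum of $|\zeta_n(s)|/\Theta_n(s)$ over $|n|\ge n_0$, $s\le T$. Neighbouring values of $v_n$, and of $\Theta_n$, have bounded ratios. Also $\int_0^s(s-s')\Theta_n(s')\,ds'\le\Theta_n(s)/(\Gamma v_n)^2$. Integrating Eq.~(\ref{prop}) twice thus gives $X\le CB+CX/\Gamma^2$, so $X\le CB$ for large $\Gamma$. Finally, $\Gamma v_nT\le|n|/2$ for $|n|\ge l$.

\section{Analytic computation of generalized Lyapunov exponents}

We look for an orbit of large amplitude $A$. Measure $q$ in units of $A$, $p$ in units of $A^2$ and time in units of $1/A$. Then $H=A^4H_\kappa$, where $H_\kappa$ has the potential
\[
V_\kappa(r)=\kappa r^2/2+r^4/4,\qquad \kappa=A^{-2}.
\]
We use these scaled variables until statement (B) below has been proved.

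\medskip
{\it The breather of the quartic chain.} On the infinite lattice with $\kappa=0$, we seek $q_n=\alpha_n\phi(t)$ with $\phi={\rm cn}(t,1/\sqrt2)$. This function is even and satisfies
\[
\ddot\phi=-\phi^3,\qquad\phi(t+\tau)=-\phi(t),\qquad\tau=2{\bf K}(1/\sqrt2)=3.708\ldots,
\]
where ${\bf K}$ is the complete elliptic integral. The elongations $a=D\alpha$ must solve $a=DD^Ta^3$, and then $\alpha=D^Ta^3$. Setting $a_{n-1}=-a_{-n}=(-1)^nb_n$ for $n\ge1$ makes $\alpha$ even in $n$ and gives
\begin{equation}
b_1=\Big[\frac{1-b_2^3/b_1}{3}\Big]^{1/2},\qquad b_n=b_{n-1}^3+2b_n^3+b_{n+1}^3\quad(n\ge2).
\label{bn}
\end{equation}
Consider the compact convex set
\[
0.57\le b_1\le0.58,\qquad0.185\le b_2\le0.22,\qquad0\le b_n\le12\cdot10^{-n}\quad(n\ge3).
\]
On it, the right-hand sides of Eq.~(\ref{bn}) lie in $[0.571,0.578]$ for $n=1$, in $[0.1851,0.217]$ for $n=2$, in $[0,0.011]$ for $n=3$, and in $[0,4(12\cdot10^{1-n})^3]$ for $n\ge4$. The set is therefore mapped into itself, and Schauder's theorem gives a solution. All its $b_n$ are positive, and its energy is $\frac12\sum b_n^4<0.058$.

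Along this orbit the curvature operator is $\phi^2(t)\Hs$, with $\Hs=3D^T{\rm diag}\,(a_n^2)D\ge0$. We locate the spectrum of $\Hs$ from three facts. First, $\Hs\alpha=3\alpha$. Second, the odd trial vector with $\xi_1=1$, $\xi_2=-0.1$ and $\xi_n=0$ for $n>2$ has Rayleigh quotient at least $3(b_1^2+1.21b_2^2)/1.01>1.08$. Third, ${\rm tr}\,\Hs=12\sum b_n^2<4.62$. Hence
\begin{equation}
{\rm spec}\,\Hs\subset\{3\}\cup\{m_2\}\cup[0,0.54],\qquad1.08\le m_2\le1.62,
\label{spec}
\end{equation}
with $3$ and $m_2$ simple. The eigenvector of $m_2$ is odd, so it vanishes at site $0$. It does not vanish at site $1$, since it obeys a three-term recurrence with nonzero off-diagonal coefficients.

The tangent dynamics splits into the Hill equations $\ddot\psi+m\phi^2\psi=0$, with $m\in{\rm spec}\,\Hs$. Their monodromy over the time $\tau$ is
\begin{equation}
M(m)=\begin{pmatrix}\Delta&\mb\\ \mc&\Delta\end{pmatrix},\qquad\mb\mc=\Delta^2-1,\qquad\Delta(m)=\sqrt2\cos\Big(\frac\pi4\sqrt{1+8m}\Big),
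\end{equation}
where the last expression is Yoshida's exact formula \cite{Yo}. We need the following consequences.

\begin{itemize}
\item For $0\le m\le0.54$ we have $-0.34<\Delta\le1$. Also $\Delta(m_2)<-1.078$, so the multipliers of $M(m_2)$ are $-e^{\pm\lambda_0\tau}$ with $\lambda_0>0.105$.
\item The roots of $\Delta=-1$ are $m=1,3,15,\ldots$, and they are simple. So $\mb$ and $\mc$ do not both vanish at a root, and the antiperiodic solution is unique up to a factor. It is the even function $\phi$ at $m=1$ and the odd function $\dot\phi$ at $m=3$.
\item Sturm comparison with $\dot\phi$ gives $\mb>0$ for $0\le m<3$, while $\mb(3)=0$. Hence $\mc>0$ for $1<m<3$. Since $\mc(3)\ne0$, also $\mc(3)>0$.
\end{itemize}

{\it The breather of the ring.} Let ${\cal B}$ be the space of sequences of continuous, even, $\tau$-antiperiodic functions, with norm $\sup_{n,t}e^{2|n|}|q_n(t)|$. The orbit $q^0=\alpha\phi$ is a fixed point in ${\cal B}$ of
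\[
{\cal F}(q)=(-\partial_t^2)^{-1}D^T(Dq)^3 .
\]
The derivative ${\cal F}'(q^0)=(-\partial_t^2)^{-1}\phi^2\Hs$ is compact. It has no eigenvalue $1$, because no Hill equation with $m$ in the set (\ref{spec}) has a nonzero even antiperiodic solution. Thus $1-{\cal F}'(q^0)$ is invertible.

Identify the ring with $-N/2<n\le N/2$. Restrict $q$ to these sites, apply $(-\partial_t^2)^{-1}D^TV_\kappa'(Dq)$ with the periodic $D$, and extend by zero. On bounded subsets of ${\cal B}$, this map differs from ${\cal F}$ by $O(\kappa+e^{-N})$ in $C^1$ norm. For $N\ge N_0$ and $\kappa\le\kappa_0$, the implicit function theorem then gives a periodic solution $x^*=(q^*,p^*)$ of the ring. It is continuous in $\kappa$, and $q^*\to q^0$ in ${\cal B}$ as $\kappa+1/N\to0$. In particular,
\begin{equation}
p^*(0)=0,\qquad|r_n^*(t)|\le Ce^{-2|n|},\qquad c\le H_\kappa(x^*)\le1/16 .
\label{orbit}
\end{equation}

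{\it Floquet analysis.} Let $\K^*(t)$ be the curvature operator along $x^*$. It is even and $\tau$-periodic. Let $M$ be its monodromy over the time $\tau$, acting on $z=(\xi,\eta)$, $\eta=\dot\xi$, in $\mathbb R^{2N}$.

Extended by zero to $\ell^2(\mathbb Z)$, $\K^*$ tends to $\phi^2\Hs$ in norm as $\kappa+1/N\to0$. So $M$, extended by the free motion, tends in norm to the direct sum of the matrices $M(m)$, and the spectral projections converge too. Consequently
\[
\mathbb R^{2N}={\cal E}_h\oplus{\cal E}_0\oplus{\cal E}_c,
\]
with uniformly bounded projections. The plane ${\cal E}_h$ carries the simple multipliers $-e^{\pm\lambda\tau}$, with $\lambda>0.105$. The plane ${\cal E}_0$ carries the two multipliers near $-1$, and ${\cal E}_c$ carries the rest. The three spaces are symplectically orthogonal. Each is invariant under $(\xi,\eta)\mapsto(\xi,-\eta)$, which conjugates $M$ to $M^{-1}$.

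The plane ${\cal E}_0$ contains the eigenvector $\dot x^*(0)$, with multiplier $-1$, and $M$ has determinant $1$ on it. So $(M+1)^2=0$ on ${\cal E}_0$, and the powers of $M$ grow at most linearly there.

On ${\cal E}_c$ perturbation theory is not enough, because the multipliers accumulate at $1$ as $N$ grows. We use an invariant quadratic form, as in Krein's theory of stability \cite{YS}. Put $[z,z']=\eta\cdot\xi'-\xi\cdot\eta'$. By reversibility the diagonal blocks of $M$ are transposes of each other, and its off-diagonal blocks $\mb,\mc$ are symmetric. Hence
\begin{equation}
G(z)=[z,Mz]=\eta\cdot\mb\eta-\xi\cdot\mc\xi .
\end{equation}
This form is $M$-invariant, and the three spaces are $G$-orthogonal. We claim that $G\ge0$ on ${\cal E}_c$.

It suffices to consider vectors $(0,\eta)$ and $(\xi,0)$ in ${\cal E}_c$. For the former, the claim follows by perturbation from $\min_{[0,0.54]}\mb(m)>0$. For the latter, suppose that $\xi\cdot\mc\xi>0$. Each of ${\cal E}_h$ and ${\cal E}_0$ contains a line of vectors $(\xi',0)$, and $\xi'\cdot\mc\xi'>0$ on it because $\mc(m_2),\mc(3)>0$. By $G$-orthogonality, $\mc$ is then positive definite on a space of dimension three. We exclude this by means of the form
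\[
{\cal Q}(\psi)=\int_0^{\tau/2}\big(\|\dot\psi\|^2-\psi\cdot\K^*\psi\big)\,dt,\qquad\psi\in H^1([0,\tau/2];\mathbb R^N).
\]
Let $\psi_\xi$ be the solution of the tangent equation with data $(\xi,0)$. Integration by parts shows that $\psi_\xi$ is ${\cal Q}$-orthogonal to the space ${\cal D}$ of functions vanishing at $\tau/2$, and that ${\cal Q}(\psi_\xi)=\psi_\xi(\tau/2)\cdot\dot\psi_\xi(\tau/2)$. The function $\psi_\xi(\tau-t)$ is also a solution. Comparing the Wronskian of the two at $0$ and at $\tau/2$ gives
\[
{\cal Q}(\psi_\xi)=\tfrac12\,\xi\cdot\mc\xi .
\]

Next, the eigenfunctions of $-\ddot\psi=m\phi^2\psi$ with $\dot\psi(0)=\psi(\tau/2)=0$ extend to even antiperiodic solutions. So the first eigenvalue is $1$ and the second is at least $15$. By Eq.~(\ref{spec}), the form with $\phi^2\Hs$ in place of $\K^*$ is at least $0.46\int\|\dot\psi\|^2$ on functions that vanish at $\tau/2$ and satisfy two linear conditions. By perturbation, ${\cal Q}$ is positive definite on a subspace of ${\cal D}$ of codimension at most two.

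Adding the three-dimensional space of solutions, ${\cal Q}$ would be positive definite on a subspace of $H^1$ of codimension at most $N+2-3=N-1$. This subspace would contain a nonzero constant function. But ${\cal Q}\le0$ on constants, since $\K^*\ge0$. The claim is proved.

The polar form of $G$ is $\frac12[z',(M-M^{-1})z]$. The Cauchy-Schwarz inequality on ${\cal E}_c$, together with symplectic orthogonality, gives $\|(M-M^{-1})z\|\le CG(z)^{1/2}$ for $z\in{\cal E}_c$. Since $G$ is invariant, $\|M^{j+1}z-M^{j-1}z\|\le C\|z\|$ for all $j$. So the growth is at most linear on ${\cal E}_c$ too.

Finally, $\be$ has a nonzero component along the unstable direction of the limiting problem. Indeed $\mb(m_2)\ne0$, and the eigenvector of $m_2$ takes different values at sites $0$ and $1$. We have proved the following.

{\bf (A)} {\it For $N\ge N_0$ and $\kappa\le\kappa_0$, every vector splits as $z=u(z)e_u+z^\perp$, where $u$ is a linear functional, $u(\be)=1$, $u(z^\perp)=0$, and $u$ and $e_u$ are uniformly bounded. The splitting is $M$-invariant, and}
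\begin{equation}
Me_u=-e^{\lambda\tau}e_u,\qquad\lambda>0.105,\qquad\|M^jz^\perp\|\le C(1+j)\|z^\perp\|\quad(j\ge0).
\end{equation}

{\it Trajectories near the breather.} We now superpose the breather on a background that is very quiet near the origin, but need not be so elsewhere.

{\bf (B)} {\it There are constants $C_0,\varrho_0,T_0$, with $C_0\varrho_0\le1/2$, for which the following holds. Let $N\ge N_0$, $T\ge T_0$, $\sqrt\kappa\le\varrho\le\varrho_0$ and $C_0(\varrho T+\log T)\le R\le T$. Let $y(t)$ be a solution whose elongations $\hat r_n$ satisfy, on $[0,T]$,
\begin{equation}
|\hat r_n|\le T^{-6}\quad(|n|\le R),\qquad|\hat r_n|\le\varrho\max(1,|n|/T^2)\quad(\mbox{all }n).
\label{bg}
\end{equation}
Put $\delta=T^{-4}$. Let $z_0(\sigma)$, $|\sigma|\le2\delta$, be a $C^1$ curve supported in $|n|\le R/10$, with $\|z_0-\sigma\be\|\le T^{-6}$ and $\|\partial_\sigma z_0-\be\|\le\varrho_0$. Then the solutions $x_\sigma$ starting at $x^*(0)+y(0)+z_0(\sigma)$ satisfy, for every $\gamma>1$,}
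\begin{equation}
\int_{-2\delta}^{2\delta}\|\partial_\sigma x_\sigma(T)\|^\gamma\,d\sigma\ge c^\gamma\,\delta\,e^{(\gamma-1)T/10}.
\label{B}
\end{equation}

The proof has three steps. First we show that a trajectory can leave the breather only along the unstable direction. Write $z=(\xi,\dot\xi)=x_\sigma-x^*-y$ and $\zeta=D\xi$. Then $\ddot\xi+\K^*\xi=-D^Tf$, with
\[
f=3r^*\hat r(r^*+\hat r)+3\hat r(2r^*+\hat r)\zeta+3(r^*+\hat r)\zeta^2+\zeta^3 .
\]
Consider an initial time interval on which $\|z\|\le B_1T^{-3}$, with a constant $B_1$ to be chosen. The sites $|n|\le R$ contribute at most $C(1+B_1^2)T^{-6}$ to $\|f\|$.

For the other sites, note that $\zeta$ obeys Eq.~(\ref{prop}) with
\[
g=3r^*\hat r(r^*+\hat r),\qquad k=\kappa+3(r^*+\hat r)^2+3(r^*+\hat r)\zeta+\zeta^2 .
\]
For $C_0$ and $T$ large, the hypotheses of Eq.~(\ref{tail}) hold with $n_0=\lceil R/8\rceil$, $l=R$, $v=C(\varrho+1/T)$ and $B=CT^2e^{n_0}$. Hence $|\zeta_n|\le CT^2e^{-|n|/4}$ for $|n|\ge R$. There $|f_n|\le C(1+|n|)^2(e^{-2|n|}+|\zeta_n|)$, so these sites contribute less than $T^{-6}$. Altogether $\|f\|\le C(1+B_1^2)T^{-6}$.

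Let $z_j=z(j\tau)$ and $u_j=u(z_j)$. Duhamel's formula and (A) give, on the interval considered,
\begin{equation}
u_{j+1}=-e^{\lambda\tau}u_j+O(T^{-6}),\qquad\|z_j^\perp\|\le CT\|z_0\|+O(T^{-4}),
\label{step}
\end{equation}
where only the $O$ terms depend on $B_1$. Suppose that $|u_i|\le\delta$ for all $i\le j$. Then $\|z\|\le CT^{-3}+O(T^{-4})$ on the part of the interval preceding the time $(j+1)\tau$. Fix $B_1$ larger than twice this $C$, and then take $T$ large. By continuity, the bound $\|z\|\le B_1T^{-3}$ holds up to the time $\min((j+1)\tau,T)$.

Second, we select the trajectories that stay. Since $u_0=\sigma+O(T^{-6})$, some closed interval $I_0$ is mapped by $u_0$ onto $[-\delta,\delta]$. If $u_j$ maps $I_j$ onto $[-\delta,\delta]$, Eq.~(\ref{step}) shows that $u_{j+1}(I_j)$ contains $[-\delta,\delta]$. So $u_{j+1}$ maps a subinterval $I_{j+1}\subset I_j$ onto $[-\delta,\delta]$. We continue up to $j_*=\lfloor T/\tau\rfloor$ and obtain
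\begin{equation}
\int_{I_{j_*}}|\partial_\sigma u_{j_*}|\,d\sigma\ge2\delta .
\label{length}
\end{equation}

Third, we estimate the expansion for $\sigma\in I_{j_*}$. The vector $z'=\partial_\sigma z=(\xi',\dot\xi')$ solves the tangent equation along $x_\sigma$. The bonds $|n|\le T^2$ contribute at most $C(\varrho+T^{-3})$ to $\|\K-\K^*\|$. For the other bonds, apply Eq.~(\ref{tail}) to $D\xi'$, with $g=0$, $n_0=0$, $l=T^2$, $v=C$ and $B=CTe^R$. It shows that they contribute less than $e^{-T}$ to $\|(\K-\K^*)\xi'\|$. Therefore
\begin{equation}
\|z'_{j+1}-Mz'_j\|\le C(\varrho_0+T^{-3})\|z'_j\|+Ce^{-T}.
\label{cone}
\end{equation}
By (A), the norm $|z^\perp|_*=\sup_{j\ge0}e^{-j\tau/20}\|M^jz^\perp\|$ is uniformly equivalent to the Euclidean one, and $|Mz^\perp|_*\le e^{\tau/20}|z^\perp|_*$. For a suitable constant $C_1$ and small $\varrho_0$, the vector $z_0'$ lies in the region
\[
|u(z')|\ge1/2,\qquad|z'^\perp|_*\le C_1|u(z')| .
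\]
In this region the right-hand side of Eq.~(\ref{cone}) is an arbitrarily small multiple of $|u(z'_j)|$, if $\varrho_0$ is small and $T$ large. Since $\lambda>0.105$, the sequence $z'_j$ stays in the region, and $|u(z'_j)|$ grows by at least $e^{\tau/10}$ at each step. Thus $|\partial_\sigma u_{j_*}|\ge ce^{T/10}$.

The last fraction of a period changes the norm by a bounded factor, so $\|z'(T)\|\ge c|\partial_\sigma u_{j_*}|$. Bounding $\gamma-1$ powers of $|\partial_\sigma u_{j_*}|$ from below, and using Eq.~(\ref{length}) for the remaining one, gives Eq.~(\ref{B}).

\medskip
{\it Quiet regions in equilibrium.} We return to the original variables. A background as in (B) must be found with a probability much larger than $\exp(-t^{4/3})$. The difficulty is that the thermal part of the chain could send a fast pulse into the quiet region. We rule this out by letting the temperature rise gradually.

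{\bf (C)} {\it Fix $\theta>0$, and put $R=\lceil t^{13/10}\rceil$ and $S=R^{4/5}$. For large $t$ and every $N\ge N_0$, there is a set ${\cal Y}$ with $\mu({\cal Y})\ge e^{-CR\log t}$ whose trajectories satisfy, on $[0,t]$,}
\begin{equation}
h_n\le t^{-18}\quad(|n|\le R),\qquad h_n\le\theta\,[S+8\log(1+|n|)]\quad(\mbox{\it all }n).
\label{C}
\end{equation}

If $N<20R$, take the invariant set ${\cal Y}=\{H\le t^{-18}\}$. In the coordinates $(r_n,p_n)$, $n\ne0$, it contains a cube of side $t^{-12}$, while the partition function is at most $C^N$.

If $N\ge20R$, use the measures $\nu_0$ and $\nu$ of Sec.~II with
\[
w_n=\theta^{-1}t^{20\chi(|n|/R)},\qquad\chi(x)=\min\{1,\max(2-x,0)\}.
\]
Let $Z(w)$ be the one-site partition function. Scaling $r$ and $p$ shows that $Z(w')\le(w/w')Z(w)$ for $w'\le w$. With the density bounds of Sec.~II, this gives
\begin{equation}
d\nu/d\mu\le e^{CR\log t}.
\label{cost}
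\end{equation}
It also shows that the variables $X_n=w_nh_n$, which are independent under $\nu_0$, satisfy $\nu_0(e^{X_n/2})\le2$.

We have $\dot h_n=j_n-j_{n-1}$, where $j_n=p_{n+1}V'(r_n)$ is bounded by a constant times $(h_n+h_{n+1})+(h_n+h_{n+1})^{5/4}$. Also $w_n\ge1/\theta$ and $|\log(w_{n+1}/w_n)|\le20R^{-1}\log t$. Hence, with $W=\sum X_n$,
\begin{equation}
|\dot X_n|\le C\!\!\sum_{|m-n|\le1}\!\!(1+X_m)^{5/4},\qquad|\dot W|\le C_2\frac{\log t}{R}\sum_{|n|\le3R}(1+X_n)^{5/4}.
\label{flux}
\end{equation}
Define
\[
Y=\sum_{|n|\le3R}\min(1+X_n,2S)^{5/4},\qquad\varsigma=\tfrac14(2S)^{-1/4}.
\]
Each term of $\varsigma Y$ is at most $(1+X_n)/4$. By the inequality $e^x\le1+xe^x$, its exponential has $\nu_0$-mean at most $1+C\varsigma$. Equation~(\ref{ens}) then gives $\nu(e^{\varsigma Y})\le Ce^{C_3\varsigma R}$. Note that $\varsigma R$ is a constant times $S$.

Put $\Xi=2C_2(C_3+1)\,t\log t$. Since $S$ is of order $t^{1.04}$, we have $\Xi=o(S)$. Let $s_*$ be the smaller of $t$ and the first time at which $|W(s)-W(0)|=\Xi$. The density of $\nu$ is proportional to $e^{-W}$, so Liouville's theorem gives
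\begin{equation}
\nu\big({\bf 1}_{s\le s_*}F(x(s))\big)\le e^\Xi\,\nu(F)\qquad\mbox{for all }F\ge0 .
\label{almost}
\end{equation}
We apply this twice.

First, integrating the time derivative of $e^{X_n/4}$ and using Eqs.~(\ref{flux}) and (\ref{ens}), we get $\nu(\sup_{s\le s_*}e^{X_n/4})\le Cte^\Xi$. By Markov's inequality and a sum over $n$,
\begin{equation}
X_n(s)\le S+8\log(1+|n|)\qquad\mbox{for all $n$ and all }s\le s_*,
\label{good}
\end{equation}
except with probability $Cte^{\Xi-S/4}$.

Second, Jensen's inequality in time gives
\[
\nu\Big(\exp\frac\varsigma t\int_0^{s_*}Y\,ds\Big)\le1+Ce^{\Xi+C_3\varsigma R}.
\]
So $\int_0^{s_*}Y\,ds\le(C_3+1)Rt$, except with probability $Ce^{\Xi-\varsigma R}$.

Both exceptional probabilities tend to zero, uniformly in $N$. Let ${\cal Y}$ be the set on which both bounds hold, so that $\nu({\cal Y})\ge1/2$. On ${\cal Y}$ the truncation in $Y$ is inactive, and Eq.~(\ref{flux}) gives $|W(s_*)-W(0)|\le\Xi/2$. Hence $s_*=t$. Now Eq.~(\ref{good}) implies Eq.~(\ref{C}), and Eq.~(\ref{cost}) gives the bound on $\mu({\cal Y})$. This proves (C).

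\medskip
{\it Lower bound in} (I). Fix $N\ge N_0$. The energy $A^4H_\kappa(x^*)$ is continuous in $A$ and, by Eq.~(\ref{orbit}), lies between $cA^4$ and $A^4/16$. So every $E$ above an absolute constant $E_0$ is the energy of a breather with $A\ge2E^{1/4}$ and $\kappa\le\min(\kappa_0,\varrho_0^2)$.

Use the scaled variables, with $T=At$. Since $p^*(0)=0$, the vector $\be$ is tangent to the energy surface at $x^*(0)$. Near this point the surface is the graph
\[
x^*(0)+\sigma\be+{\bf v}+F(\sigma,{\bf v})\,{\bf n}.
\]
Here ${\bf n}$ is the normal, ${\bf v}$ runs over the remaining tangent directions, and $F$ is smooth and vanishes to second order at the origin. For large $T$, each ${\bf v}$ with $\|{\bf v}\|\le T^{-7}$ gives a curve to which (B) applies, with $y=0$, $\varrho=\varrho_0$ and $R=T$.

The microcanonical density is continuous and positive. Integrating Eq.~(\ref{B}) over ${\bf v}$ therefore gives
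\[
\langle\|J_t\|^\gamma\rangle_E\ge c(N,E,\gamma)\,T^{-14N}e^{(\gamma-1)T/10}.
\]
Hence $L^-(\gamma)\ge(\gamma-1)A/10\ge(\gamma-1)E^{1/4}/5$, which completes the proof of (I).

\medskip
{\it Lower bound in} (II). We now let the amplitude depend on the time of observation:
\[
A=\big[\tfrac25\theta(\gamma-1)t\big]^{1/3},\qquad T=At .
\]
Take $R$, $S$ and ${\cal Y}$ from (C). After scaling, the trajectories from ${\cal Y}$ satisfy Eq.~(\ref{bg}) with $\varrho=CS^{1/4}/A$. In particular, for $|n|\le R$ their elongations are at most $2t^{-9}/A$, while $T^{-6}$ is of order $t^{-8}$. Moreover $\sqrt\kappa\le\varrho\to0$, and $\varrho T$, $R$, $T$ are of order $t^{1.26}$, $t^{1.3}$, $t^{4/3}$, respectively. So for large $t$, independently of $N$, statement (B) applies with $z_0=\sigma\be$.

Let $X^\sigma$ be the point $x^*(0)+\sigma\be$ written in the original variables. By Eqs.~(\ref{orbit}) and (\ref{C}), the interaction between $X^\sigma$ and $y\in{\cal Y}$ tends to zero uniformly, and
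\[
H(y+X^\sigma)\le H(y)+A^4/16+1 .
\]
Translation by $X^\sigma$ preserves the volume of phase space. So, for each $|\sigma|\le2\delta$,
\[
\langle\|J_t\be\|^\gamma\rangle_\theta\ge e^{-(A^4/16+1)/\theta}\int_{\cal Y}\|J_t(y+X^\sigma)\be\|^\gamma\,d\mu(y).
\]
Average over $\sigma$ and use (B) and (C). The scaled and unscaled norms differ by a power of $A$ at most, so
\[
\log\langle\|J_t\be\|^\gamma\rangle_\theta\ge\frac{(\gamma-1)At}{10}-\frac{A^4}{16\theta}-Ct^{13/10}\log t .
\]
The first two terms add up to $\frac3{40}(2/5)^{1/3}\theta^{1/3}[(\gamma-1)t]^{4/3}$, and $\frac3{40}(2/5)^{1/3}>0.055$. The last term is $o(t^{4/3})$. This completes the proof of (II).

\section{Concluding remarks}

One periodic orbit determines, up to constant factors, the logarithmic growth of every moment of order $\gamma>1$ of the tangent dynamics of the FPU-$\beta$ chain. In this sense the computation of Lyapunov exponents from UPOs, proposed in Ref.~\cite{FPC}, can be carried out with proof. The orbit that does so is localized and has a single unstable direction, unlike the one-mode solutions, which extend over the whole chain.

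The outcome also differs from that of the effective equation. Equation~(\ref{ccp}) gives a second-moment rate that stays finite as $N\to\infty$ at fixed $\epsilon$. The true rate is at least $(\beta N\epsilon)^{1/4}/5$ for large $N$. The second moment is thus governed by rare concentrations of energy, which the mean and the variance of the Ricci curvature do not detect.

This does not contradict the agreement between Eq.~(\ref{ccp}) and simulations, which follow typical trajectories. It shows that the agreement cannot be explained by identifying the typical exponent with the second-moment exponent of the true dynamics. We have not determined the typical exponent $\lambda_1$, nor proved that it is positive, and we have not evaluated the thresholds $N_0$, $E_0$ and $t_0$. The range $0<\gamma\le1$ also remains open. There the escape from a single UPO cancels its expansion, and one would need a localized invariant set with positive entropy.

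\end{document}
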